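\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\supp{\operatorname{supp}}
\def\ev{\operatorname{ev}}
\def\Ind{\operatorname{Ind}}
\def\Cone{\operatorname{Cone}}
\def\hocolim{\operatorname*{hocolim}}
\def\maE{\mathcal E}\def\maF{\mathcal F}\def\maG{\mathcal G}\def\maH{\mathcal H}
\def\maK{\mathcal K}\def\maL{\mathcal L}\def\maM{\mathcal M}\def\maO{\mathcal O}
\def\maP{\mathcal P}
\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bD{\mathbf D}\def\bH{\mathbf H}
\def\bJ{\mathbf J}\def\bK{\mathbf K}\def\bM{\mathbf M}\def\bQ{\mathbf Q}\def\bT{\mathbf T}
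\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\EG{\underline{E}G}

\begin{document}
\title{The Higson-Roe sequence for non-Hausdorff \'etale groupoids\\
Dual algebras and compatibility with the assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define dual Roe algebras for actions of a second countable \'etale groupoid, without assuming that the groupoid is Hausdorff or that the action is proper. We prove Paschke-Higson duality in this generality and identify the boundary map of the Higson-Roe sequence with an assembly map. For the classifying space of proper actions, this is the Davis-L\"uck map of the groupoid, and it is the Baum-Connes map in the Hausdorff case. For every foliation of a closed manifold, we show that the resulting sequence is the adiabatic sequence of the holonomy groupoid.
\end{abstract}

\section{Introduction}

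The purpose of this paper is to construct the Higson-Roe analytic surgery sequence for \'etale groupoids whose space of arrows is not Hausdorff. Such groupoids already appear for the Reeb foliation, and they are common among groupoids of germs.

Higson and Roe \cite{HR} realized the Baum-Connes map of a discrete group as the boundary map of an extension of dual algebras. Benameur and Roy \cite{BR1} constructed such an extension
$$0\to C^*_G(Y,E)\to D^*_G(Y,E)\to Q^*_G(Y,E)\to 0$$
for a {\em Hausdorff} \'etale groupoid $G$ with unit space $X$, acting {\em properly} on a Hausdorff space $Y$, and a Hilbert $G$-module $E$. For $G$-compact $Y$ and a suitable $E$, they showed that the ideal is Morita equivalent to $C^*_rG$. They also showed that the boundary map is the composite of the Baum-Connes map with a Paschke-Higson map $K_*(Q^*_G(Y,E))\to KK_G^{*+1}(Y,X)$. The Paschke-Higson map was later proved to be bijective for transformation groupoids over finite dimensional compact spaces \cite{BR2,BR3}, see also \cite{BM}. Guo \cite{Guo} and Mao \cite{Mao1,Mao2} have recently extended the compatibility theorem to coefficients and to more general modules, again for proper actions of Hausdorff groupoids.

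These statements do not survive the removal of the Hausdorff assumption. Let $\Gamma$ be a discrete group, and let $G$ be the bundle of groups over $X=[0,1]$ with fibre $\Gamma$ at $0$ and trivial fibres elsewhere \cite{Tu04}. By continuity, $\Gamma$ acts trivially on every Hilbert $G$-module over $C(X)$.
\begin{itemize}
\item If $\Gamma=\Z/2$, then $X$ is a proper $G$-compact space and $C^*_rG=C[0,1]\oplus\C$. For every $E$, the algebra $C^*_G(X,E)=\maK(E)$ is Morita equivalent to an ideal of $C[0,1]$, hence not to $C^*_rG$. Moreover $KK^0_G(X,X)=\Z$ while $K_0(C^*_rG)=\Z^2$, although $G$ is proper.
\item If $\Gamma=\Z$, a Hausdorff $G$-space with open surjective anchor map is never proper, since $\Gamma$ fixes its fibre at $0$.
\end{itemize}
So both the modules and the bivariant group have to be changed. We give a module only over a compact Hausdorff space $Z$ mapping to $Y$, and we induce it to a Hilbert module over the crossed product $B\rtimes_rG$, where $B$ is a separable $G$-algebra. Pseudolocality is then tested on $Z\times Z$, one bisection of $G$ at a time. This defines an extension
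$$0\to C^*_G(Y;B)\to D^*_G(Y;B)\to Q^*_G(Y;B)\to0 .$$
Homotopy classes of pseudolocal Fredholm operators on such modules form groups $RK^G_*(Y,B)$, with an index map $\mu_Y$. Our first result is the following.

\begin{theorem}\label{A}
Let $G$ be a second countable \'etale groupoid, and let $Y$ be a second countable, locally compact, $G$-compact $G$-space with open surjective anchor map. Neither $G$ nor $Y$ is assumed Hausdorff, and the action is not assumed proper. Then $C^*_G(Y;B)$ is Morita equivalent to $B\rtimes_rG$, and there is a commutative diagram whose vertical maps are isomorphisms:
\[
\begin{CD}
K_*(Q^*_G(Y;B)) @>\partial>> K_{*+1}(C^*_G(Y;B))\\
@V{\maP}V{\cong}V @V{\maM}V{\cong}V\\
RK^G_{*+1}(Y,B) @>\mu_Y>> K_{*+1}(B\rtimes_rG).
\end{CD}
\]
If $G$ and $Y$ are Hausdorff and the action is proper, the algebras are those of \cite{BR1} for an induced Hilbert $G$-module, and the bottom row is the Baum-Connes map defined on $KK_G^{*+1}(C_0(Y),B)$.
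\end{theorem}

In general the bottom row is defined in this paper, so it needs an independent description. This is provided by the second theorem. The classifying space $\EG$ and the category $\maO$ of proper orbits are defined in Section \ref{Universal}.

\begin{theorem}\label{B}
The groups $RK^G_*(Y,B)$ are defined for all $G$-spaces $Y$ and have the following properties.
\begin{enumerate}
\item They are homotopy invariant, have Mayer-Vietoris sequences for invariant open covers, and commute with directed unions of invariant open subsets.
\item For every open subgroupoid $H$, we have $RK^G_*(H\backslash G,B)\cong K_*(B\rtimes_rH)$. The map $\mu_X$ is an isomorphism, and $\mu_Y=\mu_X\circ\rho_*$ for the anchor map $\rho:Y\to X$.
\item For $Y=\EG$, the map $\mu_Y$ is the Davis-L\"uck assembly map
$$\mu:\ K^{\rm top}_*(G;B):=\pi_*\hocolim_{H\backslash G\in\maO}K(B\rtimes_rH)\longrightarrow K_*(B\rtimes_rG).$$
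The $K$-theory of the dual algebras over $\EG$ gives structure groups $S_*(G;B)$ and a periodic exact sequence
$$\cdots\to K_{*+1}(B\rtimes_rG)\to S_*(G;B)\to K^{\rm top}_*(G;B)\xrightarrow{\ \mu\ }K_*(B\rtimes_rG)\to\cdots$$
\item If $G$ is Hausdorff, $\mu$ is the Baum-Connes map of \cite{Tu99}.
\end{enumerate}
\end{theorem}

Benameur and Roy also asked how their structure group compares with Zenobi's for Lie groupoids, see also \cite[Section 5.1]{DS}. The adiabatic structure group \cite{Z1} is known to agree with that of Higson and Roe for free cocompact actions of discrete groups \cite{Z2}. We obtain the comparison for all foliations.

\begin{theorem}\label{C}
Let $\maF$ be a foliation of positive dimension on a closed manifold $M$. Let $\maG\rightrightarrows M$ be a second countable Lie groupoid with Lie algebroid $\maF$, Hausdorff or not, for instance the holonomy groupoid. Let $G$ be its restriction to a complete transversal $X$ formed from a finite atlas, and let $Y=\maG_X$. Then the Higson-Roe sequence of the $G$-space $Y$ is isomorphic to the adiabatic sequence of $\maG$. In particular
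$$K_{*+1}(D^*_G(Y))\cong K_*\big(C^*_r(\maG_{ad}^{[0,1)})\big),\qquad K_{*+1}(Q^*_G(Y))\cong K^*(\maF^*),$$
and $\partial$ is the longitudinal analytic index.
\end{theorem}

Assembly for non-Hausdorff groupoids has been approached in other ways. It was the motivation for Tu's study of their proper actions \cite{Tu04}, and MacDonald \cite{Mac} extended Le Gall's $KK$-theory to them. Mart\'{\i}nez \cite{Mar} has recently defined an $E$-theoretic assembly map for Fell bundles over inverse semigroups; we do not compare it with ours. For discrete groups, the use of controlled operator categories to describe the map of Davis and L\"uck \cite{DL} goes back to Hambleton and Pedersen \cite{HP}, see also \cite{BEL,Kranz}. Working with all modules at once is also the point of view of \cite{Mao1}. Our proof of homotopy invariance adapts Kasparov's \cite{Kas}, and the mapping cone argument for Theorem \ref{C} follows \cite{Z2}.

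The new content lies in the non-Hausdorff case and the non-proper case. The Hausdorff proper case is treated in Section \ref{Hausdorff} in order to connect with the existing theory. For spaces which are not $G$-compact our theory has compact supports, so it does not contain the coarse index of \cite[Section 4]{BR1}.

\tableofcontents

\medskip
{\bf Preliminaries and notations.} Throughout, $G$ is a second countable \'etale groupoid with range and source maps $r,s$, whose unit space $X$ is locally compact Hausdorff. Compact spaces are Hausdorff, and a space is locally compact if each point has a compact neighbourhood. Bisections are open, and a bisection $S$ defines the homeomorphism $\theta_S=r\circ(s|_S)^{-1}$. We write $I=[0,1]$, and $T\equiv T'$ means that $T-T'$ is a compact operator.

We fix a separable $G$-algebra $B$ and set $A=B\rtimes_rG$, see \cite{KS}. We omit $B$ from the notation when $B=C_0(X)$. For $U\subset X$ open, put $B_U=C_0(U)B$. For a bisection $S$, let $A_S\subset A$ be the space of continuous sections of $r^*B$ over $S$ which vanish at infinity. These closed subspaces span a dense subspace of $A$, and
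\begin{gather}
A_X=B,\qquad A_SA_{S'}\subset A_{SS'},\qquad A_S^*=A_{S^{-1}},\qquad \overline{\operatorname{span}}\,A_SA_S^*=B_{r(S)},\label{grading}\\
A_{S'}=C_0(r(S'))A_S\ \ (S'\subset S),\qquad ha=a\,(h\circ\theta_S)\ \ (a\in A_S,\ h\in C_0(r(S))).\label{covariance}
\end{gather}
For $W\subset G$ open, $A_W$ is the closed span of the $A_S$ with $S\subset W$. If $H$ is an open subgroupoid, then $A_H=B\rtimes_rH$, since regular representations of $G$ restrict to sums of regular and zero representations of $H$. Our conventions on $C^*$-categories are gathered in Appendix \ref{AppA}.

\section{Dual algebras for non-Hausdorff \'etale groupoids}

\subsection{$G$-spaces and modules}

A $G$-space is a topological space $Y$ with a continuous anchor map $\rho:Y\to X$ and a continuous right action of $G$. No separation property is required. If $S$ is a bisection and $\rho(y)\in r(S)$, we write $yS=yg$, where $g$ is the element of $S$ with range $\rho(y)$.

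\begin{definition}
A module over $Y$ is a triple $m=(Z,\zeta,\maH)$. Here $Z$ is a compact metrizable space, $\zeta:Z\to Y$ is continuous, and $\maH$ is a countably generated Hilbert $B$-module with a unital representation of $C(Z)$ such that
$$(h\circ\rho\zeta)\,\xi=\xi h\qquad(h\in C_0(X),\ \xi\in\maH).$$
The associated Hilbert $A$-module is $\maE=\maE_m:=\maH\otimes_BA$.
\end{definition}

We write $h$ for the operator $h\circ\rho\zeta$. We regard $\maH$ as a subspace of $\maE$, and $\maL(\maH)$ as a subalgebra of $\maL(\maE)$. Then $\maK(\maH)\subset\maK(\maE)$, and an approximate unit of $\maK(\maH)$ is one of $\maK(\maE)$. Direct sums are formed over disjoint unions of the spaces $Z$, and $m^\infty=(Z,\zeta,\maH\otimes\ell^2)$.

\subsection{Roe algebras}

\begin{definition}\label{elementary}
Let $m,m'$ be modules over $Y$ and let $T\in\maL(\maE,\maE')$.
\begin{enumerate}
\item $T$ has degree $S$, for a bisection $S$, if $\langle\maH',T\maH\rangle\subset A_S$.
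\item A closed set $L\subset Z'\times Z$ carries $T$ if $f'Tf\equiv0$ for all $f'\in C(Z')$ and $f\in C(Z)$ such that $\supp f'\times\supp f$ does not meet $L$.
\item $T$ is elementary of type $(S,L)$ if it has degree $S$ and is carried by a compact set
$$L\subset R_S:=\{(z',z)\in Z'\times Z:\ \rho\zeta'(z')\in r(S)\text{ and }\zeta'(z')S=\zeta(z)\}.$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{calculus}
\begin{enumerate}
\item[(a)] Adjoints and products of elementary operators are elementary. The operators of degree $X$ are the elements of $\maL(\maH,\maH')$.
\item[(b)] The operators $\xi'a\xi^*$, with $\xi'\in\maH'$, $\xi\in\maH$ and $a\in A_S$, are elementary of type $(S,\emptyset)$. Their closed span is the space of compact operators of degree $S$. As $S$ varies, they span a dense subspace of $\maK(\maE,\maE')$.
\item[(c)] Let $T$ be of type $(S,L)$ and let $h\in C_c(r(S))$. Then $hT=T(h\circ\theta_S)$. If $h\circ\rho\zeta'=1$ near the projection of $L$ to $Z'$, then $hT\equiv T$. Moreover $T$ is a norm limit of operators $hT$.
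\item[(d)] If $L$ carries $T$, and $f'(z')=f(z)$ for all $(z',z)\in L$, then $f'T\equiv Tf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u_n)$ and $(u'_n)$ be approximate units of finite rank operators in $\maK(\maH)$ and $\maK(\maH')$.

(a) If $T$ has degree $S$ and $\xi\in\maH$, then $T\xi=\lim u'_nT\xi$ lies in the closed span of $\maH'A_S$. This gives the assertion about degree $X$, and shows by \eqref{grading} that degrees multiply. Suppose that $L$ carries $T$, that $L'$ carries $T'$, and that $\supp f''\times\supp f$ misses $L'\circ L$. The points of $Z'$ related by $L'$ to $\supp f''$, and those related by $L$ to $\supp f$, form two disjoint compact sets. Choose $k\in C(Z')$ equal to $1$ near the first and to $0$ near the second. Then
$$f''T'Tf=\big(f''T'(1-k)\big)Tf+f''T'(kTf)\equiv0 .$$
Finally $R_{S'}\circ R_S\subset R_{S'S}$. The case of adjoints is clear.

(b) A compact operator $T$ is the norm limit of the $u'_nTu_n$.

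(c) The identity follows from \eqref{covariance}, and $(1-h)T\equiv 0$ by Definition \ref{elementary}. The operator $(1-h)T$ is then compact of degree $S$, so the last assertion follows from (b).

(d) This is Kasparov's lemma. We may assume $f,f'$ real. Let $(\chi_k)_{k\in\Z}$ be a partition of unity on $\R$ with $\supp\chi_k\subset[(k-1)\epsilon,(k+1)\epsilon]$. The term $\chi_k(f')(f'T-Tf)\chi_l(f)$ is compact if $|k-l|>2$, and has norm at most $4\epsilon\|T\|$ otherwise. Sorted by $k-l$ and by the parity of $k$, the latter terms form ten families, each with orthogonal ranges and orthogonal sources. So the essential norm of $f'T-Tf$ is at most $40\epsilon\|T\|$.
\end{proof}

\begin{definition}
The $C^*$-category $\bD(Y)=\bD_G(Y;B)$ has the modules over $Y$ as objects. Its morphism spaces are the closed spans of the elementary operators. We let $\bC(Y)$ be the ideal of compact operators, and $\bQ(Y)=\bD(Y)/\bC(Y)$. The endomorphism algebras of $m$ are denoted $D^*(m)$, $C^*(m)$ and $Q^*(m)$.
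\end{definition}

Since $1\in C(Z)$, local compactness with respect to $Z$ is the same as compactness. Composing $\zeta$ with $G$-maps makes the exact sequence
\begin{equation}\label{HRext}
0\to\bC(Y)\to\bD(Y)\to\bQ(Y)\to0
\end{equation}
functorial in $Y$. Its long exact sequence in $K$-theory is the {\em Higson-Roe sequence} of $Y$. Let $\bK_A$ be the category of countably generated Hilbert $A$-modules and compact operators, so that $K(\bK_A)\simeq K(A)$. The functor $m\mapsto\maE_m$ induces a map $\maM:K_*(\bC(Y))\to K_*(A)$.

We shall repeatedly use three operations on modules.

\begin{lemma}\label{operations}
Let $m=(Z,\zeta,\maH)$ be a module over $Y$.
\begin{enumerate}
\item[(a)] If $\zeta=\zeta'\circ p$ with $p:Z\to Z'$ continuous, the identity of $\maH$ is a unitary in $\bD(Y)$ from $m$ to $(Z',\zeta',\maH)$.
\item[(b)] If $0\le f\in C(Z)$, then $f=v^*v$ for a morphism $v$ from $m$ to $(\supp f,\zeta,\overline{f\maH})$.
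\item[(c)] If $\rho\zeta(Z)\subset r(S)$, then $m$ is unitarily isomorphic in $\bD(Y)$ to $(Z,\zeta S,\maH\otimes_BA_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the identity is carried by the graph of $p$. In (b) take $v=f^{1/2}$, which is adjointable. In (c) the multiplication map $\maH\otimes_BA_S\otimes_BA\to\maH\otimes_BA$ is unitary by \eqref{grading}. It has degree $S$ and commutes with $C(Z)$.
\end{proof}

In particular $m\oplus m^\infty\cong m^\infty$, so that
\begin{equation}\label{unit}
[1_m]=0\quad\text{in }K_0(\bQ(Y)).
\end{equation}

\subsection{Relation with the crossed product}

We now show that a single geometric module computes the Higson-Roe sequence. A {\em chart} of $Y$ is a map $\zeta:Z\to Y$ as above, with an open set $V\subset Z$ such that $\zeta|_V$ is a local homeomorphism and $\rho\zeta|_V$ is open. There is then a continuous system of fully supported measures on the fibres of $V\to\rho\zeta(V)$, see \cite{Blanchard}. No invariance is asked of it. Let $L^2(V)$ be the corresponding Hilbert $C_0(X)$-module, and set
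$$\maH_V=L^2(V)\otimes_{C_0(X)}(\ell^2\otimes B),\qquad m_V=(Z,\zeta,\maH_V).$$

\begin{proposition}\label{absorption}
The subalgebra $C_0(V)\subset D^*(m_V)$ generates the same ideal of $\bD(Y)$ as the modules over the invariant open set $\zeta(V)G$.
\end{proposition}

\begin{proof}
One inclusion follows from Lemma \ref{operations}(b). For the other, let $m'=(Z',\zeta',\maH')$ be a module over $\zeta(V)G$. Locally on $Z'$, a translate of $\zeta'$ by a bisection factors through $\zeta|_V$. By a partition of unity and Lemma \ref{operations}, we may therefore assume that $Z'$ is a compact subset of $V$ and $\zeta'=\zeta$. We construct an isometry $m'\to m_V$, as in the Voiculescu-Kasparov theorem.

Fix a metric on $Z$, a function $h\in C_c(V)$ equal to $1$ near $Z'$, and an adjointable isometry $v:\maH'\to\ell^2\otimes B$. For each $n$, choose finitely many $\phi_j\in C(Z')_+$ with $\sum\phi_j^2=1$ and with supports of diameter less than $2^{-n}$. Since the measures have full support, there are $\xi_j\in C_c(V)$, supported within $2^{-n}$ of $\supp\phi_j$, such that $h\xi_j=\xi_j$ and $\langle\xi_j,\xi_j\rangle=1$ on $\rho\zeta(\supp\phi_j)$. Then
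$$W_n\eta=(\xi_j\otimes v\phi_j\eta)_j$$
defines an adjointable isometry from $\maH'$ to a finite power of $\maH_V$. If $f$ is $1$-Lipschitz, subtracting from $f$ its value at a point of $\supp\phi_j$ in the $j$-th component gives $\|fW_n-W_nf\|\le3\cdot2^{-n}$.

As in Appendix \ref{AppB}, choose $d_n\in\maK(\maH')_+$ with $\sum d_n^2=1$ strictly and $\sum\|[d_n,f]\|<\infty$ for $f$ in a countable dense set of Lipschitz functions. Since $\maH_V\otimes\ell^2\cong\maH_V$, the column $W=(W_nd_n)_n$ is an adjointable isometry $\maH'\to\maH_V$. For such $f$, the operator $fW-Wf$ is a norm convergent sum of compact operators. So $W$ is elementary, and $1_{m'}=W^*hW$.
\end{proof}

Let $Y$ be as in Theorem \ref{A}, where $G$-compact means that $Y/G$ is quasi-compact. There are finitely many open sets $V_i$, contained in compact sets $Z_i\subset Y$, with $Y=\bigcup V_iG$. Their disjoint union is a chart $V\subset Z$. We set $m_Y=m_V$ and
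$$C^*_G(Y;B)=C^*(m_Y),\qquad D^*_G(Y;B)=D^*(m_Y),\qquad Q^*_G(Y;B)=Q^*(m_Y).$$

\begin{theorem}\label{Morita}
The algebra $C^*_G(Y;B)$ is Morita equivalent to $A$. The inclusions of these three algebras in $\bC(Y)$, $\bD(Y)$ and $\bQ(Y)$ induce isomorphisms in $K$-theory.
\end{theorem}

\begin{proof}
The open set $\rho\zeta(V)$ meets every orbit in $X$, so $\maE_{m_Y}$ is full by \eqref{grading}. By Proposition \ref{absorption}, the object $m_Y$ generates each of the three categories, and we apply (K3) of Appendix \ref{AppA}.
\end{proof}

\section{Compatibility with the assembly map}

\subsection{Homotopy invariance}

Write $IB=C(I,B)$, so that $IB\rtimes_rG=C(I,A)$. Evaluation at $t\in I$ gives a functor $\ev_t:\bD_G(Y;IB)\to\bD_G(Y;B)$.

\begin{theorem}\label{homotopy}
The functors $\ev_0$ and $\ev_1$ induce the same map $K_*(\bQ_G(Y;IB))\to K_*(\bQ_G(Y;B))$.
\end{theorem}

\begin{proof}
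Since $K_0(C(S^1)\otimes\bQ)=K_0(\bQ)\oplus K_1(\bQ)$, it is enough to consider a loop of projections in $Q^*(m)$, for a module $m=(Z,\zeta,\maH)$ with coefficients in $IB$. Lift it to a loop $(1+T)/2$, with $T=T^*\in D^*(m)$ and $T^2\equiv1$. We suppress the loop parameter.

\smallskip
{\em Step 1: a path of Fredholm modules.} Kasparov's theorem says that homotopic Fredholm modules over a separable algebra become operator homotopic after adding degenerate ones \cite[Theorem 18.5.3]{Bla}. We apply it to the characters $\ev_0,\ev_1$ of $C(I)$, and compress by the image of the unit. We obtain a separable Hilbert space $H$ with grading $\gamma$, an even unital representation $\phi$ of $C(I)$, and a norm continuous path $(F_s)_{s\in I}$ of odd self-adjoint operators with $F_s^2\equiv1$ and $[F_s,\phi(C(I))]\equiv0$. For $i=0,1$, the operator $F_i$ commutes exactly with $\phi$, and $1-F_i^2$ is the projection onto an even line on which $\phi=\ev_i$.

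Let $m^\phi$ be the module $(Z,\zeta,\maH^\phi)$ with coefficients in $B$, where $\maH^\phi=\maH\otimes_{IB}(B\otimes H)$. An operator $t\in\maL(\maE)$ defines $t'=t\otimes1$ on $\maE^\phi$, and this preserves degrees. Put $\mathcal A=\{k':k\in\maK(\maE)\}$. Choose an adjointable isometry $v:\maH\to\ell^2\otimes IB$, and set
$$\widetilde F_s=(v\otimes1)^*(1\otimes F_s)(v\otimes1)\in\maL(\maH^\phi).$$
For $k\in\maK(\maE)$ we have $vkv^*\in\maK(\ell^2)\otimes A\otimes C(I)$. Hence
\begin{equation}\label{connection}
[\widetilde F_s,a]\equiv0,\qquad a(\widetilde F_s^2-1)\equiv0,\qquad a[\widetilde F_s,t']\equiv0\qquad(a\in\mathcal A,\ t\in\maL(\maE)),
\end{equation}
the last relation following from the first because $at'\in\mathcal A$. For $i=0,1$ we have $\widetilde F_i=1\otimes F_i$, which commutes with every $t'$.

\smallskip
{\em Step 2: the product.} Let $\Delta$ be the separable $C^*$-algebra generated by $\mathcal A$, $C(Z)$, $\gamma$, the $\widetilde F_s$ and the values of the loop $T'$. Choose an approximate unit $(k_n)$ in $\maK(\maH)$ which is quasicentral for $C(Z)$ and for the values of $T$. By \eqref{connection}, Lemma \ref{technical} applies to $x_n=k'_n$. It gives $N\in\maL(\maH^\phi)$, with $0\le N\le1$, which commutes with $\Delta$ modulo compact operators. With $M=1-N$, we have
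$$M\mathcal A\equiv0,\qquad N(\widetilde F_s^2-1)\equiv0,\qquad N[\widetilde F_s,T']\equiv0,\qquad N[\widetilde F_s,C(Z)]\equiv0.$$
The important point is that $M$ and $N$ have degree $X$. If $t$ is elementary of type $(S,L)$, then so is $M^{1/2}\gamma t'$, since $f_1t'f_2\in\mathcal A$ whenever $\supp f_1\times\supp f_2$ misses $L$. Also $N^{1/2}\widetilde F_s$ is elementary of degree $X$. Therefore
$$P_s=M^{1/2}\gamma T'+N^{1/2}\widetilde F_s$$
is a norm continuous path in $D^*(m^\phi)$. The relations above give $P_s\equiv P_s^*$ and $P_s^2\equiv1$.

\smallskip
{\em Step 3: the end points.} Let $i\in\{0,1\}$ and $e=1-\widetilde F_i^2$. The projection $e$ splits $m^\phi$ as the sum of $\ev_im$ and another module, and $\gamma e=e$. Put $\widehat P_i=eT'+\widetilde F_i\in D^*(m^\phi)$. Then $\widehat P_i^2\equiv1$ and
$$P_i\widehat P_i+\widehat P_iP_i\equiv2M^{1/2}e\,T'^2+2N^{1/2}(1-e),$$
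which is positive in $Q^*(m^\phi)$. So the segment from $P_i$ to $\widehat P_i$ consists of invertible self-adjoint elements of $Q^*(m^\phi)$, and their positive spectral projections have the same class.

Now $\widehat P_i$ is the direct sum of $\ev_iT$ and a constant symmetry of degree $X$ which commutes exactly with $C(Z)$. The positive projection of this symmetry is the identity of a module, so its class vanishes by \eqref{unit}. Thus $P_i$ and $\ev_iT$ define the same class, and the path $(P_s)$ completes the proof.
\end{proof}

\begin{corollary}\label{homotopyY}
$G$-homotopic maps $Y\to Y'$ induce the same map $K_*(\bQ(Y))\to K_*(\bQ(Y'))$.
\end{corollary}

\begin{proof}
Let $\eta:Y\times I\to Y'$ be a $G$-homotopy. Send $(Z,\zeta,\maH)$ to $(Z\times I,\eta\circ(\zeta\times1),C(I,\maH))$, and send an operator to the corresponding constant family. If $L$ carries the operator, then the product of $L$ with the diagonal of $I$ carries the family. So we get a functor $\bQ_G(Y;B)\to\bQ_G(Y';IB)$. By Lemma \ref{operations}(a), its composite with $\ev_t$ is unitarily isomorphic to the functor induced by $\eta_t$.
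\end{proof}

\subsection{The Paschke-Higson map}

\begin{definition}
A cycle of degree $0$ for $(Y,B)$ is a pair $(m,F)$, where $F\in D^*(m)$ is unitary modulo compact operators. For a cycle of degree $1$ we ask in addition that $F\equiv F^*$. The abelian group $RK^G_j(Y,B)$ is generated by the cycles of degree $j$, with the following relations: addition is direct sum, cycles conjugate by a unitary of $\bD(Y)$ are equal, and $\ev_0c=\ev_1c$ for every cycle $c$ with coefficients in $IB$.
\end{definition}

A cycle gives the Kasparov $(\C,A)$-module $(\maE,F)$ in degree $1$, and $\big(\maE\oplus\maE,\left(\begin{smallmatrix}0&F^*\\F&0\end{smallmatrix}\right)\big)$ in degree $0$. This defines the index map $\mu_Y:RK^G_*(Y,B)\to K_*(A)$. The cycles $(m,\pm1)$ are zero, as is seen with the module $C_0([0,1),\maH)$. Paths in $Q^*(m)$ lift to paths in $D^*(m)$, which give cycles with coefficients in $IB$. Hence the formulas
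$$\maP[p]=(m,2p-1),\qquad\maP[u]=(m,u),$$
where a projection $p$ or a unitary $u$ of $Q^*(m)$ is lifted to $D^*(m)$, define the Paschke-Higson map $\maP:K_*(\bQ(Y))\to RK^G_{*+1}(Y,B)$.

\begin{theorem}\label{Paschke}
For every $G$-space $Y$, the map $\maP$ is an isomorphism and $\mu_Y\circ\maP=\maM\circ\partial$.
\end{theorem}

\begin{proof}
Send a cycle $(m,F)$ to the class of $(1+F)/2$ in $K_0(\bQ(Y))$, or of $F$ in $K_1(\bQ(Y))$, according to its degree. By Theorem \ref{homotopy} this respects the relations, and it is inverse to $\maP$ on generators. The boundary map of \eqref{HRext} factors through that of the extension $\maK(\maE)\subset\maL(\maE)$. The latter implements the identification of $KK_*(\C,A)$ with $K_*(A)$ \cite[Section 17.5]{Bla}, which also fixes our signs.
\end{proof}

Together with Theorem \ref{Morita}, this proves Theorem \ref{A} except for its last sentence. We now work with the spectrum
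$$\bH(Y)=\Sigma^{-1}K(\bQ(Y)),\qquad\pi_*\bH(Y)\cong RK^G_*(Y,B),$$
and with the natural map $\mu_Y:\bH(Y)\to K(\bC(Y))\to K(\bK_A)$.

\subsection{Excision and \'etale $G$-spaces}

\begin{proposition}\label{excision}
Let $(O_i)$ be a cover of $Y$ by invariant open sets, and write $O_J=\bigcap_{i\in J}O_i$ for $J$ finite and non-empty. Then
\begin{equation}\label{Cech}
\hocolim_J\bH(O_J)\simeq\bH(Y).
\end{equation}
If every invariant open subset of a member of the cover is a member, then $\bH(Y)$ is also the homotopy colimit of $\bH$ over the poset of members of the cover.
\end{proposition}

\begin{proof}
For $O\subset Y$ open and invariant, $\bQ(O)$ is a full subcategory of $\bQ(Y)$. Let $\bJ(O)$ be the ideal it generates, so that $K(\bQ(O))\simeq K(\bJ(O))$ by (K3). By Lemma \ref{operations}(b), $\bJ(O)$ is generated by the operators $f\in C_c(\zeta^{-1}O)$ acting on all modules. Partitions of unity on $Z$ give $\bJ(O_1)+\bJ(O_2)=\bJ(O_1\cup O_2)$.

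The ideal $\bJ(O_1)\cap\bJ(O_2)$ is generated by the operators $f'Tf$, with $f'\in C_c(\zeta'^{-1}O_1)$, $f\in C_c(\zeta^{-1}O_2)$ and $T$ elementary, say of type $(S,L)$. Since $O_1$ is invariant, the points of $Z$ related by $L$ to $\supp f'$ form a compact subset of $\zeta^{-1}O_1$. Let $k\in C_c(\zeta^{-1}O_1)$ be equal to $1$ near this set. Then $f'Tf\equiv f'Tkf$, and so $\bJ(O_1)\cap\bJ(O_2)=\bJ(O_1\cap O_2)$.

By (K1), we get \eqref{Cech} for covers by two sets, and then for finite covers by induction. Since the spaces $Z$ are compact, $\bQ$ commutes with directed unions of invariant open sets, and \eqref{Cech} follows in general. In the last assertion, $J\mapsto O_J$ is homotopy cofinal. Indeed, for a member $O$, the sets $J$ with $O\subset O_J$ are the faces of a non-empty simplex.
\end{proof}

A $G$-space $\Omega$ is {\em \'etale} if its anchor map is a local homeomorphism. For local sections $\sigma:U\to\Omega$ and $\sigma':U'\to\Omega$ of the anchor map, consider the open set
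$$G(\sigma',\sigma)=\{g\in G:\ r(g)\in U',\ s(g)\in U,\ \sigma'(r(g))\,g=\sigma(s(g))\}.$$
Let $\bB(\Omega)$ be the $C^*$-category whose objects are the local sections, and whose morphisms from $\sigma$ to $\sigma'$ are the elements of $A_{G(\sigma',\sigma)}$. It is functorial in $\Omega$, and maps naturally to $\bK_A$ by $\sigma\mapsto B_UA$. For discrete groups, this is the crossed product of the transport groupoid used in \cite{DL}.

For an open subgroupoid $H$, the {\em orbit} $H\backslash G$ is the quotient of $r^{-1}(H^{(0)})$ by $H$. It is an \'etale $G$-space, often non-Hausdorff. Its canonical section over $H^{(0)}$ has endomorphism algebra $A_H$. Every section is locally a translate of this one, so (K3) gives
\begin{equation}\label{orbit}
K(\bB(H\backslash G))\simeq K(B\rtimes_rH).
\end{equation}
This is how $K(B\rtimes_rH)$ becomes a functor of $H\backslash G$ in Theorem \ref{B}.

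\begin{proposition}\label{etale}
For \'etale $G$-spaces there is a natural equivalence $\bH(\Omega)\simeq K(\bB(\Omega))$, compatible with the maps to $K(\bK_A)$.
\end{proposition}

\begin{proof}
We introduce a category $\bM$, depending functorially on $\Omega$. An object is a local section $\sigma:U\to\Omega$ together with a module $(Z,\sigma|_Z,\maH)$, where $Z\subset U$ is compact. The morphism spaces are the closed spans of the elementary operators whose degree is contained in $G(\sigma',\sigma)$. Let $\bM_0$ be the ideal of compact morphisms. Then $\bM_0\subset\bM$ maps to the pair $\bC(\Omega)\subset\bD(\Omega)$. We prove three facts.

\smallskip
{\em The spectrum $K(\bM)$ is zero.} By Lemma \ref{calculus}(c), $\bM$ is spanned by the operators $hT$ with $T$ of degree $S\subset G(\sigma',\sigma)$ and $h\in C_c(r(S))$. The set
$$L_h=\{(r(g),s(g)):g\in S,\ r(g)\in\supp h\}\cap(Z'\times Z)$$
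is a compact subset of $R_S$. Suppose that $\supp f'\times\supp f$ misses $L_h$. There is $k\in C_c(r(S))$ equal to $1$ on $\supp h\cap\supp f'$, with $k\circ\theta_S=0$ on $\supp f$. Then $f'hTf=f'hT(k\circ\theta_S)f$ is exactly zero. Hence $hT\otimes1_{\ell^2}$ is again elementary. So $m\mapsto m^\infty$ is an endofunctor $\Phi$ of $\bM$ with $\mathrm{id}\oplus\Phi\cong\Phi$, and $K_*(\bM)=0$.

\smallskip
{\em The functor $\bM/\bM_0\to\bQ(\Omega)$ is a $K$-equivalence.} It is faithful by definition. Let $T$ be of type $(S,L)$ between objects of $\bM$, and put $S_0=S\cap G(\sigma',\sigma)$. The projection of $L$ to $Z'$ lies in $r(S_0)$. So $T\equiv hT$ for some $h\in C_c(r(S_0))$, and $hT$ has degree $S_0$. The functor is therefore full. For an arbitrary module over $\Omega$, the map $\zeta$ is locally of the form $\sigma\circ\rho\zeta$. By Lemma \ref{operations}(a) and (b), the image of $\bM$ generates $\bQ(\Omega)$, and (K3) applies.

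\smallskip
{\em There is a natural equivalence $K(\bM_0)\simeq K(\bB(\Omega))$.} Let $\bB^+$ be the category of pairs $(\sigma,\maH)$, where $\maH$ is a countably generated Hilbert $B_U$-module, with morphism spaces
$$\overline{\operatorname{span}}\ \maH'A_{G(\sigma',\sigma)}\maH^*\subset\maK(\maE,\maE').$$
It contains $\bB(\Omega)$ as the full subcategory of pairs $(\sigma,B_U)$. The forgetful functor $\bM_0\to\bB^+$ is fully faithful, by the argument for Lemma \ref{calculus}(b). Both images generate $\bB^+$, because $\xi'a\xi^*$ is a limit of morphisms factoring through objects $(\sigma,B_{U_0})$ with $U_0$ relatively compact in $U$. So (K3) applies twice.

\smallskip
Altogether $\bH(\Omega)\simeq\Sigma^{-1}K(\bM/\bM_0)\simeq K(\bM_0)\simeq K(\bB(\Omega))$. The compatibility with the maps to $K(\bK_A)$ follows from the naturality of boundary maps.
\end{proof}

Items (1) and (2) of Theorem \ref{B} now follow from Corollary \ref{homotopyY}, Propositions \ref{excision} and \ref{etale}, and \eqref{orbit}.

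\subsection{The universal sequence}\label{Universal}

Let $\Omega$ be an \'etale $G$-space, and let $\maO_\Omega$ be the category of orbits which admit a $G$-map to $\Omega$. Let $E\Omega$ be the infinite fibrewise join of $\Omega$. Its points are the finite convex combinations $\sum_{i\in\N}t_i\omega_i$ of points in a common fibre. It carries Milnor's topology, the coarsest one for which each $t_i$ is continuous and each $\omega_i$ is continuous on $\{t_i>0\}$. Any two $G$-maps into $E\Omega$ are $G$-homotopic, by the usual shifts to even and odd coordinates followed by a linear homotopy.

\begin{theorem}\label{DavisLuck}
There is an equivalence
$$\bH(E\Omega)\simeq\hocolim_{H\backslash G\in\maO_\Omega}K(\bB(H\backslash G))$$
under which $\mu_{E\Omega}$ is the map induced by the projections $H\backslash G\to X$.
\end{theorem}

\begin{proof}
Cover $E\Omega$ by the sets $O_i=\{t_i>0\}$. The projection of $O_J$ to the fibre power $\Omega^J$ is a $G$-homotopy equivalence, natural in $J$. So $\bH(E\Omega)\simeq\hocolim_J\bH(\Omega^J)$ by \eqref{Cech}.

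Let $\mathcal S$ be the full category of $G$-spaces consisting of $\maO_\Omega$ and the $\Omega^J$. The functor $J\mapsto\Omega^J$ is homotopy cofinal in $\mathcal S$. Indeed, the comma category of $\Omega'\in\mathcal S$ is the face poset of the infinite join of the non-empty set $\mathrm{Map}_G(\Omega',\Omega)$, which is contractible. Thus $\bH(E\Omega)\simeq\hocolim_{\mathcal S}\bH$.

It remains to show that $\bH|_{\mathcal S}$ is the left Kan extension of its restriction to $\maO_\Omega$. An \'etale $G$-space is an orbit exactly when it is generated by one local section $\sigma$, and then $H=G(\sigma,\sigma)$. Invariant open subsets of orbits are therefore orbits, and so are their images under maps of \'etale $G$-spaces. For $\Omega'\in\mathcal S$, taking images is left adjoint to the inclusion of the poset of open suborbits of $\Omega'$ in $\maO_\Omega/\Omega'$. So this inclusion is homotopy cofinal. By Proposition \ref{excision}, the homotopy colimit of $\bH$ over this poset is $\bH(\Omega')$, as required.

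All these equivalences commute with the maps to $\bH(X)$, and we conclude with Proposition \ref{etale}.
\end{proof}

Following \cite{Tu04}, a groupoid is proper if $(r,s)$ is closed with quasi-compact fibres, and a $G$-space $Y$ is proper if $Y\rtimes G$ is. Let $\Omega_G$ be the disjoint union of the orbits $H\backslash G$, where $H$ runs over the proper open subgroupoids. We define
$$\EG=E\Omega_G,\qquad\maO=\maO_{\Omega_G},\qquad S_*(G;B)=K_{*+1}(\bD(\EG)).$$
Since $X$ is a proper open subgroupoid, $\EG\to X$ has a continuous section. So $\bC(\EG)$ generates $\bK_A$, and $\maM$ is an isomorphism. With Theorem \ref{DavisLuck}, the Higson-Roe sequence of $\EG$ proves Theorem \ref{B}(3). The next result shows that this sequence is universal.

\begin{proposition}\label{universal}
For a proper $G$-space $Y$, the projection $Y\times_X\EG\to Y$ induces an isomorphism of Higson-Roe sequences. The Higson-Roe sequence of $Y$ thus maps canonically to that of $\EG$.
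\end{proposition}

\begin{proof}
Let $y\in Y$, with finite stabilizer $\Gamma$. Choose bisections through the elements of $\Gamma$. Equality of germs is an open condition, so after shrinking they define an action of $\Gamma$ on a neighbourhood $U$ of $\rho(y)$, and a homomorphism $U\rtimes\Gamma\to G$. This homomorphism need not be injective, but its image $H$ is a proper open subgroupoid.

The image in $Y\times Y$ of the closed set $\{(v,g)\in Y\rtimes G:g\notin H\}$ is closed and misses $(y,y)$. So $y$ has an open neighbourhood $V$ such that $v,vg\in V$ implies $g\in H$. Then $vg\mapsto Hg$ is a $G$-map $VG\to\Omega_G$.

If an invariant open set $O$ maps to $\Omega_G$, then $O\times_X\EG\to O$ is a $G$-homotopy equivalence. By \eqref{Cech}, the projection is an equivalence for $\bH$. It is also one for $K(\bC(\cdot))$, since the functor $\bC(Y\times_X\EG)\to\bC(Y)$ is fully faithful and surjective on objects.
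\end{proof}

\begin{remark}
So far we have only used \eqref{grading}, \eqref{covariance} and the density of $\sum A_S$. The results therefore hold for the maximal crossed product and for twisted crossed products, with $A_H$ in place of $B\rtimes_rH$.
\end{remark}

\subsection{Hausdorff groupoids}\label{Hausdorff}

In this subsection $G$ is Hausdorff, and $Y$ is a second countable, locally compact, Hausdorff, proper and $G$-compact $G$-space. Let $L^2(G,B)$ be the Hilbert $B$-module of the regular representation of $A$. For a module $m$, set
$$\Ind m=\maE\otimes_AL^2(G,B)=\maH\otimes_BL^2(G,B).$$
Its fibre at $x$ is $\bigoplus_{g\in G_x}\maH_{r(g)}$, and right translation makes it a Hilbert $G$-module. It carries a representation of $C_0(Z\times_XG)$. The algebra $C_0(Y)$ acts through the proper map $(z,g)\mapsto\zeta(z)g$. Thus $\Ind m_Y$ is the module $\maE_{Y'}$ of \cite{BR1}, with $V$ in place of $Y$, with coefficients, and with infinite multiplicity. For invariant operators, the finite propagation condition of \cite{BR1} amounts to being properly supported over $Y$.

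\begin{lemma}\label{induced}
The isometric map $T\mapsto T\otimes1$ identifies $\bD(m,m')$ with the closure of the space of invariant, properly supported, pseudolocal operators $\Ind m\to\Ind m'$. It identifies the compact operators with the locally compact elements of this closure.
\end{lemma}

\begin{proof}
For $k$ compact and $\chi\in C_c(G)$, the operator $(k\otimes1)\chi$ is compact. So $k\otimes1$ is locally compact. Let $T=hT$ be of type $(S,L)$, with $h\in C_c(r(S))$. Then $T\otimes1$ is invariant, and it is properly supported because it maps the summand of $g$ to that of $Sg$.

Let $\psi,\psi'\in C_c(Y)$ have disjoint supports. The action of $\psi$ is a finite sum of operators $f\chi$, where $\chi$ is compactly supported in a bisection $S_1$, and $f\in C(Z)$ is supported in $\{z:\zeta(z)S_1\in\supp\psi\}$. For each of them,
$$\psi'(T\otimes1)f\chi=(f'Tf\otimes1)\chi,$$
where $f'$ is the function $z'\mapsto\psi'(\zeta'(z')SS_1)$ multiplied by a cut-off in $C_c(r(SS_1))$. Since $L\subset R_S$, the set $\supp f'\times\supp f$ misses $L$. So $\psi'(T\otimes1)\psi\equiv0$, and $T\otimes1$ is pseudolocal by Kasparov's lemma.

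Conversely, let $\bT$ be invariant and pseudolocal. Let $j:\maH\to\Ind m$ be the inclusion of the summand of the open and closed set $X\subset G$. An invariant operator is determined by its composite with $j$. For $\chi\in C_c(S)$, the adjointable map $\chi\bT j:\maH\to\maH'\otimes_BA_S$ extends $A$-linearly to an operator $\bT_\chi\in\maL(\maE,\maE')$ of degree $S$, with $(\bT_\chi\otimes1)j=\chi\bT j$. By pseudolocality, $\bT_\chi$ is carried by the compact set
$$\{(z',z):\zeta'(z')g=\zeta(z)\text{ for some }g\in\supp\chi\}\subset R_S .$$
It is compact if $\bT$ is locally compact. By linearity, $\bT_\chi\in\bD(m,m')$ is defined for all $\chi\in C_c(G)$. If $\bT$ is properly supported, then $\bT j=\chi\bT j$ for some $\chi$, and so $\bT=\bT_\chi\otimes1$.

Finally, fix $\chi$ equal to $1$ near the compact set $\{g:\zeta'(Z')g\cap\zeta(Z)\neq\emptyset\}$. By Lemma \ref{calculus}(c) and continuity, $(T\otimes1)_\chi\equiv T$ for every $T\in\bD(m,m')$. So $T$ is compact if $T\otimes1$ is locally compact.
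\end{proof}

\begin{theorem}\label{comparison}
The map $(m,F)\mapsto(\Ind m,F\otimes1)$ is an isomorphism from $RK^G_*(Y,B)$ to $KK_G^*(C_0(Y),B)$, under which $\mu_Y$ is the Baum-Connes map.
\end{theorem}

\begin{proof}
The map is well defined by Lemma \ref{induced}. Let $c\in C_c(Y)$ be a cut-off function. We normalize a Kasparov cycle $(E,F)$ in four steps, none of which changes its class.
\begin{enumerate}
\item Take the Kasparov product with the identity of $C_0(Y)$ \cite{LeGall}. This replaces $E$ by $\overline{C_0(Y)E}$ and $F$ by an $F$-connection. If $E$ was already non-degenerate, it is a locally compact perturbation of $F$.
\item Replace $F$ by the average $\sum_gg(\sqrt cF\sqrt c)$. This is an invariant and properly supported operator, and again a locally compact perturbation \cite{Tu99}.
\item In degree $0$, write the cycle as $F:E_+\to E_-$. Add the identity of $E_0=(E_+\oplus E_-)\otimes\ell^2$, and identify $E_\pm\oplus E_0$ with $E_0$ by shifts. Then $F$ acts on a single module, still denoted $E$.
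\item Let $m_E=(\supp c,\mathrm{incl},\overline{cE})$. The formula $W\xi=(\sqrt c\,g\xi)_g$ defines an invariant adjointable isometry $E\to\Ind m_E$ which commutes with $C_0(Y)$. Replace $F$ by $WFW^*+1-WW^*$.
\end{enumerate}
By Lemma \ref{induced}, the result is induced from a cycle on $m_E$. This proves surjectivity.

Suppose that we start from $(\Ind m,F\otimes1)$. Modulo compact operators, the result is then $wFw^*+1-ww^*$ for an isometry $w$ of $\bD(Y)$, multiplied in degree $0$ by a unitary $v$ coming from the shifts. In degree $1$ we have $[1-ww^*]=0$ by \eqref{unit}. In degree $0$, the operator induced by $v$ commutes exactly with $C_0(Y)$. So $v\otimes1_{\ell^2}$ belongs to $\bD(Y)$, and $[v]=0$ in $K_1$ by the Eilenberg swindle. In both cases the normalized cycle defines the same element of $K_*(\bQ(Y))$ as $(m,F)$.

By \eqref{unit} and Theorem \ref{Paschke}, each element of $RK^G_*(Y,B)$ is represented by a single cycle. If its image vanishes, normalize a Kasparov homotopy from this image to the zero cycle, using coefficients in $IB$. Theorem \ref{homotopy} and the previous paragraph show that the element is zero.

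The Baum-Connes map compresses the descent of $(\Ind m,F\otimes1)$ by the projection defined by $c$. The range of this projection is identified with $\maE$ by $\xi\mapsto(\sqrt c\,g\xi)_g$. The compressed operator is then the one which induces the average of step (2). This is the computation of \cite[Section 3.2]{BR1}, see also \cite[Section 4]{Mao2}. By Lemma \ref{induced}, this operator is a compact perturbation of $F$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{proof}[Proof of Theorem \ref{B}(4)]
Let $P$ be Tu's second countable, locally compact, Hausdorff universal proper $G$-space \cite{Tu99}. Every proper $G$-space of this kind maps to $P$, uniquely up to homotopy. Each module over $P$ lies over a $G$-compact closed subspace, so Theorem \ref{comparison} identifies $\mu_P$ with the Baum-Connes map.

Since $G$ is Hausdorff, each $\Omega_G^J$ is a disjoint union of second countable, locally compact, Hausdorff proper $G$-spaces. Hence $P\times_X\Omega_G^J\to\Omega_G^J$ is a $G$-homotopy equivalence. By \eqref{Cech} and Proposition \ref{universal}, the projections give equivalences $\bH(\EG)\simeq\bH(P\times_X\EG)\simeq\bH(P)$, compatible with the maps to $\bH(X)$.
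\end{proof}

\section{The structure group of a foliation}

Let $M$, $\maF$ and $\maG$ be as in Theorem \ref{C}. Choose finitely many foliation charts $\R^p\times X_i$, with $X_i\cong\R^q$, whose open unit cubes $V_i$ cover $M$. Put $X=\bigsqcup X_i$, and let $G$ be the pull-back of $\maG$ to $X$. The space $Y=\maG_X$ of arrows with source in $X$ is a free proper $G$-space with $Y/G=M$. Paths in the plaques lift each foliation chart to an open subset of $Y$. We use the $V_i$, with Lebesgue measures on the plaques, to define $m_Y$. Here $B=C_0(X)$.

\subsection{The dual algebra on $M$}

Let $L^2_G(Y)$ be the imprimitivity bimodule between $C^*_r\maG$ and $C^*_rG$ \cite{HS,Tu04}, and put $\maE_M=L^2_G(Y)\otimes\ell^2$. For $O$ open in some $V_i$, we have $\overline{C_0(O)\maE_M}=\maE_{m_O}$, where $m_O=(\overline{V_i},\mathrm{incl},L^2(O)\otimes\ell^2)$. Thus $h\in C_c(O)$ defines an adjointable operator $h:\maE_M\to\maE_{m_O}$. For two such functions, $h'h^*$ lies in $\bD(Y)$, because two lifts to $Y$ differ locally by a bisection. Define
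$$D^*_M=\{T\in\maL(\maE_M):\ h'Th^*\in\bD(Y)\text{ for all such }h,h'\},\qquad Q^*_M=D^*_M/\maK(\maE_M).$$
Choose $\phi_i\in C_c(V_i)_+$ with $\sum\phi_i^2=1$. The isometry $(\phi_i)_i:\maE_M\to\maE_{m_Y}$ identifies $D^*_M$ with a corner of $D^*_G(Y)$. This corner is full by Proposition \ref{absorption}. So the extension $\maK(\maE_M)\subset D^*_M$ gives the Higson-Roe sequence of $Y$. By Lemma \ref{calculus}(d), $C(M)$ is central in $Q^*_M$.

For $O\subset V_i$, let $K_O=\maK(L^2(O)\otimes\ell^2)$. Let $D_O$ be the closed span of the operators $h'Th$, where $h,h'\in C_c(O)$ and $T\in\maL(L^2(O)\otimes\ell^2)$ commutes with $C(\overline{V_i})$ modulo $K_O$. These algebras do not involve $G$. A {\em box} is a product of open intervals in some $V_i$.

\begin{lemma}\label{local}
We have $C_0(O)Q^*_M\cong D_O/K_O$. If $O$ is a box, then $K_*(D_O)=0$.
\end{lemma}

\begin{proof}
The action is free, and $\overline{V_i}$ embeds in $Y/G$. So for the module $m_O$, the set $R_S$ is contained in the part of the diagonal lying over $S\cap X$. By Lemma \ref{calculus}(c) and (d), every elementary operator on $m_O$ is then congruent to one of degree $X$ which commutes with $C(\overline{V_i})$ modulo compact operators. This gives the first assertion.

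Let $O=P\times U$ be a box, with $U\subset X_i$. We apply our results to the trivial groupoid $X_i$. For this groupoid, $D_O$ is the hereditary subalgebra of $D^*(m_O)$ generated by $C_0(O)$. Proposition \ref{absorption} and (K3) give $K_*(D_O)\cong K_*(\bD(O))$. The category $\bD(O)$ is unchanged if we replace the groupoid $X_i$ by $U$. Now $O\to U$ is a fibrewise homotopy equivalence, so $\mu_O$ is an isomorphism onto $K_*(C_0(U))$ by Theorem \ref{B}. So is $\maM$, because $O\to U$ has a section. Hence $\partial$ is an isomorphism, and $K_*(\bD(O))=0$.
\end{proof}

\subsection{Comparison with the adiabatic sequence}

Let $\Psi\subset M(C^*_r\maG)=\maL(L^2_G(Y))$ be the closure of the compactly supported classical pseudodifferential operators of order $0$. It is an extension of $C(S^*\maF)$ by $C^*_r\maG$ \cite{CS}. Write $\Sigma C=C_0((0,1),C)$ for a $C^*$-algebra $C$. The mapping cone of $C(M)\to C(S^*\maF)$ is $C_0(\maF^*)$, so we have an extension
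\begin{equation}\label{cone}
0\to\Sigma C^*_r\maG\to\Cone(C(M)\to\Psi)\to C_0(\maF^*)\to0,
\end{equation}
whose boundary map is the longitudinal analytic index.

The six-term sequence of \eqref{cone} is that of the adiabatic extension of $C_0(\maF^*)$ by $\Sigma C^*_r\maG$, by the argument of \cite{Z2}, which we recall. Both middle algebras embed in the algebra of pseudodifferential operators of $\maG_{ad}^{[0,1)}$. The quotient of the latter by $\Sigma C^*_r\maG$ is $C_0\big(B^*\maF\cup(S^*\maF\times[0,1))\big)$, where $B^*\maF$ is the closed ball bundle. Both induced maps from $C_0(\maF^*)$ to this quotient are homotopy equivalences. The argument only involves symbols, so it does not require $\maG$ to be Hausdorff.

\begin{proof}[Proof of Theorem \ref{C}]
For $O\subset M$ open, let $N_O=C_0(O)\otimes\maL(\ell^2)$. Its $K$-theory vanishes by the Eilenberg swindle. We have $N_M\subset D^*_M$, so the extension
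\begin{equation}\label{cone2}
0\to\Sigma\maK(\maE_M)\to\Cone(N_M\to D^*_M)\to\Cone(N_M\to Q^*_M)\to0
\end{equation}
gives the Higson-Roe sequence of $Y$, shifted by one degree.

Modulo $C^*_r\maG$, a pseudodifferential operator is a finite sum of compactly supported families of operators on the plaques of the $V_i$, and these are pseudolocal. So tensoring with a rank one projection of $\ell^2$ maps $\Psi$ into $D^*_M$. This gives a morphism from \eqref{cone} to \eqref{cone2}, which is a $K$-equivalence on the ideals. The map on the quotients is $C(M)$-linear, and over an open set $O$ it restricts to
$$\kappa_O:\ C_0(\maF^*|_O)\longrightarrow\Cone\big(N_O\to C_0(O)Q^*_M\big).$$
By the five lemma, it suffices to prove that $\kappa_M$ is a $K$-equivalence.

Let first $O=P\times U$ be a box. By Lemma \ref{local}, $\kappa_O$ is the map on quotients of a morphism of extensions. Its source is the analogue of \eqref{cone} for the family $P\times U\to U$, with compact supports. Its target is
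$$0\to\Sigma K_O\to\Cone(N_O\to D_O)\to\Cone(N_O\to D_O/K_O)\to0.$$
The boundary map of the source is the families index $K^*(T^*P\times U)\to K^*(U)$, which is the inverse of the Bott isomorphism \cite{CS}. The boundary map of the target is an isomorphism by Lemma \ref{local}. The map on the ideals is a corner embedding. So $\kappa_O$ is a $K$-equivalence.

The boxes of $V_i$ form a basis which is closed under intersection. By the Mayer-Vietoris sequence and the continuity of $K$-theory, $\kappa_O$ is a $K$-equivalence for every open subset of $V_i$. The same follows for $O=M$ by induction on the number of charts.
\end{proof}

\begin{corollary}
For every such foliation, the adiabatic structure group $K_*(C^*_r(\maG_{ad}^{[0,1)}))$ maps to $S_*(G)$, compatibly with the exact sequences. In particular, the $\varrho$-classes of \cite{Z1} define classes in $S_*(G)$.
\end{corollary}

\begin{proof}
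Combine Theorem \ref{C} with Proposition \ref{universal}.
\end{proof}

\appendix
\section{$K$-theory of $C^*$-categories}\label{AppA}

All spaces and Hilbert modules are taken in a fixed universe, so that our categories are small. We use the functor $K$ from possibly non-unital $C^*$-categories to spectra of \cite{Joachim} and \cite[Section 14]{BE}. Its homotopy groups are the $K$-groups of the $C^*$-algebra obtained by completing the direct sum of all morphism spaces. It has the following properties.
\begin{enumerate}
\item[(K1)] An ideal $\bJ\subset\bD$ gives a fibre sequence $K(\bJ)\to K(\bD)\to K(\bD/\bJ)$, and $K$ preserves filtered colimits. In particular, for two ideals $\bJ_1,\bJ_2$, the spectrum $K(\bJ_1+\bJ_2)$ is the homotopy pushout of $K(\bJ_1)$ and $K(\bJ_2)$ along $K(\bJ_1\cap\bJ_2)$.
\item[(K2)] Unitarily isomorphic functors between unital categories induce the same map on $K_*$, and a direct sum of functors induces the sum of the maps.
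\item[(K3)] A fully faithful functor whose image generates the target as a closed ideal is a $K$-equivalence. Likewise, a hereditary subalgebra of an endomorphism algebra has the $K$-theory of the ideal that it generates.
\end{enumerate}
Property (K3) is the invariance of $K$-theory under passage to full hereditary subalgebras.

\section{Approximate units of degree $X$}\label{AppB}

Let $\maH$ be a countably generated Hilbert $B$-module and let $\maE=\maH\otimes_BA$. A quasicentral approximate unit can be found in the convex hull of any given one. So for any sequence $(a_k)$ in $\maL(\maE)$, there is an increasing approximate unit $(u_n)$ in $\maK(\maH)$, with $u_0=0$, such that $d_n=(u_n-u_{n-1})^{1/2}$ satisfies
$$\sum_nd_n^2=1\ \text{ strictly},\qquad\sum_n\|[d_n,a_k]\|<\infty\ \text{ for all }k.$$
The next lemma is Kasparov's technical theorem with control of the degree. The proof is Higson's \cite{Higson}.

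\begin{lemma}\label{technical}
Let $\Delta\subset\maL(\maE)$ be a separable $C^*$-algebra. Let $(x_n)$ be positive contractions in $\maL(\maH)$ such that $[x_n,a]\to0$ in essential norm for all $a\in\Delta$. Then there is a positive contraction $N\in\maL(\maH)$ with the following properties:
\begin{enumerate}
\item $[N,a]\equiv0$ for all $a\in\Delta$;
\item $(N-\lambda)a\equiv0$ whenever $\lambda\in\{0,1\}$, $a\in\Delta$ and $(x_n-\lambda)a\to0$ in essential norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_\lambda$ be the closed subspace of those $a$ which satisfy the condition in (2). Choose a sequence $(a_k)$ containing dense subsets of $\Delta$, $\Delta_0$ and $\Delta_1$. Let $\mathcal C_n$ be the finite set of operators $[x_n,a_k]$ with $k\le n$, and $(x_n-\lambda)a_k$ with $k\le n$ and $a_k\in\Delta_\lambda$. After passing to a subsequence of $(x_n)$, the elements of $\mathcal C_n$ have essential norm less than $2^{-n}$. Since $d_n^2\le1-u_{n-1}$, we can choose $(u_n)$ as above with $\|d_nb\|<2^{-n}$ for all $b\in\mathcal C_n$ and $n\ge2$.

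Set $N=\sum d_nx_nd_n$, a strictly convergent sum in $\maL(\maH)$. For $a=a_k$, we have
\begin{align*}
[N,a]&=\sum_n\big([d_n,a]x_nd_n+d_n[x_n,a]d_n+d_nx_n[d_n,a]\big),\\
(N-\lambda)a&=\sum_n\big(d_n(x_n-\lambda)[d_n,a]+d_n(x_n-\lambda)a\,d_n\big).
\end{align*}
All the terms are compact. The first series converges in norm, and so does the second when $a\in\Delta_\lambda$. The lemma follows by density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} M.-T. Benameur and V. Moulard, {\em Admissible Higson-Roe sequences for transformation groupoids}, arXiv:2411.00182.
\bibitem{BR1} M.-T. Benameur and I. Roy, {\em The Higson-Roe sequence for \'etale groupoids. I. Dual algebras and compatibility with the BC map}, arXiv:1801.06040.
\bibitem{BR2} M.-T. Benameur and I. Roy, {\em The Higson-Roe sequence for \'etale groupoids. II. The universal sequence for equivariant families}, arXiv:1812.04371.
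\bibitem{BR3} M.-T. Benameur and I. Roy, {\em An equivariant PPV theorem and Paschke-Higson duality}, arXiv:2001.09811.
\bibitem{Bla} B. Blackadar, {\em $K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.
\bibitem{Blanchard} E. Blanchard, {\em D\'eformations de $C^*$-alg\`ebres de Hopf}, Bull. Soc. Math. France 124 (1996).
\bibitem{BE} U. Bunke and A. Engel, {\em Additive $C^*$-categories and $K$-theory}, arXiv:2010.14830.
\bibitem{BEL} U. Bunke, A. Engel and M. Land, {\em Paschke duality and assembly maps}, arXiv:2107.02843.
\bibitem{CS} A. Connes and G. Skandalis, {\em The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984).
\bibitem{DL} J. Davis and W. L\"uck, {\em Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998).
\bibitem{DS} C. Debord and G. Skandalis, {\em Lie groupoids, pseudodifferential calculus and index theory}, arXiv:1907.05258.
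\bibitem{Guo} L. Guo, {\em A groupoid approach to the equivariant coarse Baum-Connes conjecture}, arXiv:2604.25595.
\bibitem{HP} I. Hambleton and E. K. Pedersen, {\em Identifying assembly maps in $K$- and $L$-theory}, Math. Ann. 328 (2004).
\bibitem{Higson} N. Higson, {\em On a technical theorem of Kasparov}, J. Funct. Anal. 73 (1987).
\bibitem{HR} N. Higson and J. Roe, {\em Mapping surgery to analysis I, II, III}, $K$-Theory 33 (2005).
\bibitem{HS} M. Hilsum and G. Skandalis, {\em Stabilit\'e des $C^*$-alg\`ebres de feuilletages}, Ann. Inst. Fourier 33 (1983).
\bibitem{Joachim} M. Joachim, {\em $K$-homology of $C^*$-categories and symmetric spectra representing $K$-homology}, Math. Ann. 327 (2003).
\bibitem{Kas} G. Kasparov, {\em The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).
\bibitem{KS} M. Khoshkam and G. Skandalis, {\em Crossed products of $C^*$-algebras by groupoids and inverse semigroups}, J. Operator Theory 51 (2004).
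\bibitem{Kranz} J. Kranz, {\em An identification of the Baum-Connes and Davis-L\"uck assembly maps}, arXiv:2009.11964.
\bibitem{LeGall} P.-Y. Le Gall, {\em Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des I}, $K$-Theory 16 (1999).
\bibitem{Mac} L. MacDonald, {\em Equivariant $KK$-theory for non-Hausdorff groupoids}, J. Geom. Phys. 154 (2020).
\bibitem{Mao1} K. Mao, {\em Roe algebras and coarse index maps for spaces with proper actions of \'etale groupoids. I}, arXiv:2609.37679.
\bibitem{Mao2} K. Mao, {\em Roe algebras and coarse index maps for spaces with proper actions of \'etale groupoids. II}, arXiv:2610.29879.
\bibitem{Mar} D. Mart\'{\i}nez, {\em A Baum-Connes assembly map for essential semigroup crossed products}, arXiv:2606.24502.
\bibitem{Tu99} J.-L. Tu, {\em La conjecture de Novikov pour les feuilletages hyperboliques}, $K$-Theory 16 (1999).
\bibitem{Tu04} J.-L. Tu, {\em Non-Hausdorff groupoids, proper actions and $K$-theory}, Doc. Math. 9 (2004).
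\bibitem{Z1} V. F. Zenobi, {\em Adiabatic groupoids and secondary invariants in $K$-theory}, arXiv:1609.08015.
\bibitem{Z2} V. F. Zenobi, {\em The adiabatic groupoid and the Higson-Roe exact sequence}, arXiv:1901.05081.
\end{thebibliography}

\end{document}
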